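\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimax Truthful Surveys, Without a Prior and Within a Hard Budget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A surveyor buys data from agents whose private costs may be arbitrarily
correlated with their data. Roth and Schoenebeck, and the work that followed,
optimize the mechanism for a prescribed form of estimator. We optimize over all
adaptive truthful mechanisms and all estimators, including biased and nonlinear
ones. For every cost distribution, sample size and budget, we determine the
minimax mean squared error within a factor of $2$. We determine it within a
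factor of $1+o(1)$ whenever costs have finite mean. One online mechanism attains
both guarantees asymptotically, although it knows neither the cost distribution
nor a bound on costs, and never exceeds its budget. We also find the exact
minimax variance of unbiased surveys, which is smaller than the previous optimum
by a factor of up to $4$.
\end{abstract}

\section{Introduction}

\subsection{Previous results}

Roth and Schoenebeck \cite{RS} study the estimation of a population mean from $n$
agents, under an expected budget $B$ and a known, smooth cost distribution $F$.
They fix the Horvitz--Thompson (HT) estimator and a common purchase probability
$A(c)$, and minimize the variance bound $n^{-1}\E[1/A(c)]$. They close with three
questions. What is optimal if bias is allowed? Does it help if the mean of the
data increases with cost? Can a mechanism that does not know $F$ compete?

The strongest later results that we know of are the following.
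\begin{itemize}
\item Chen, Immorlica, Lucier, Syrgkanis and Ziani \cite{CILSZ} minimize the
exact worst-case variance of the HT estimator, for known regular $F$.
\item Chen and Zheng \cite{CZ} come within a constant factor of the HT benchmark
without a prior. They assume a known upper bound on costs, random arrival order,
and a budget in expectation. They also obtain constant-factor approximations
within a class of confidence intervals that allow bias. Liao et al.\ \cite{LSZWH}
study a bias--variance trade-off in a model with privacy leakage and a known prior.
\item In settings without incentives, Aronow and Lopatto \cite{AL} show that
independent sampling with the midpoint-centered HT estimator is minimax among
nonadaptive designs with unbiased estimators. Harding, Singh and Kandasamy
\cite{HSK} find asymptotically minimax fixed sampling plans for finitely many
sources with known prices.
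\end{itemize}
None of these determines what an arbitrary truthful survey can achieve. We address
that question and the three questions of \cite{RS}.

\subsection{Model}

The pairs $(c_i,y_i)\in[0,\infty]\times[-1,1]$, $1\le i\le n$, are i.i.d.\ with law
$D$. The target is $\theta=\E y$ and the budget is $B>0$. Write $F(x)=\P(c\le x)$
and $F(I)=\P(c\in I)$. We assume only that $\P(c<\infty)>0$. The bit in \cite{RS}
is $(1+y)/2$, so on their scale all our squared errors are divided by $4$. Our
lower bounds use only $y\in\{-1,1\}$.

A \emph{mechanism} receives cost reports and a random seed. It buys data points
one at a time. It chooses the next agent, or stops, as any measurable function of
the seed, all reports, and the values bought so far. As in \cite{RS}, purchased
data are verifiable. The payments and the estimate $\hat\theta$ are arbitrary
functions of what the mechanism has seen. Agent $i$'s utility is her payment,
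minus $c_i$ if her data are bought.

A mechanism is \emph{feasible} for a class of laws if, under each law in the
class, it is Bayesian incentive compatible and interim individually rational, and
pays at most $B$ in expectation. The incentive constraints are required only for
costs and reports in the support of $F$. Individual rationality includes never
buying from an agent of infinite cost.

Let $R=R(F,n,B)$ be the infimum of $\sup_D\E(\hat\theta-\theta)^2$ over feasible
mechanisms, for the class of all $D$ with cost marginal $F$. Define $R^\uparrow$ in
the same way for the \emph{monotone class}, in which $\E[y\mid c]$ is also
nondecreasing.

Our own mechanisms are much more restricted. An \emph{offer} is a bounded interval
$I=[0,p]$ or $[0,p)$, possibly empty. An agent whose report lies in $I$ sells her
data at the price $|I|=p$. An \emph{offer mechanism} visits the agents in order and
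gives each one offer, determined by its coins and the earlier reports. Such a
mechanism is dominant-strategy truthful and individually rational for every
outcome of its coins.

\subsection{New results}

For $z\ge0$ let $p(z)$ be the largest maximizer of $(z-p)F(p)$ over $p\in[0,z]$. Put
\[
 \phi(c)=\inf\{z\ge0:p(z)\ge c\}\in[c,\infty],\qquad \Phi=\phi(c)\ \text{ for }c\sim F.
\]
This is Myerson's ironed virtual cost \cite{My}, in a form that needs no density.
For smooth regular $F$ it is $c+F(c)/f(c)$. Functions inside an expectation are
evaluated at $c\sim F$ unless stated otherwise, and $0/0=0\cdot\infty=0$.

Call a function $N:[0,\infty]\to[0,n]$ \emph{affordable} if $\E[N\Phi]\le B$. One
should think of $N/n$ as a purchase probability. Define
\begin{equation}\label{eq:L}
 L=L(F,n,B)=\inf_{N,w}\Big\{(\E[1-w])^2+\E\frac{w^2}{N}\Big\},
 \qquad U=U(F,n,B)=\inf_N\E\frac1N,
\end{equation}
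where $N$ is affordable and $w:[0,\infty]\to[0,1]$. Clearly $L\le\min(1,U)$. Also
$L\ge1/(n+1)$, because $\E[w^2/N]\ge(\E w)^2/n$. Lemma~\ref{lem:design} gives an
explicit minimizer for $L$. Write $\beta=\E[1-w]$ and $V=\E[w^2/N]$ for its two
terms, so that $L=\beta^2+V$.

\begin{theorem}[All mechanisms and all estimators]\label{thm:main}
For every $F$, $n$ and $B$,
\[
 \frac L2\ \le\ \frac{L^2}{(\sqrt V+\beta)^2}\ \le\ R\ \le\ L,
 \qquad\quad
 \frac L{1+4\pi^2}\ \le\ \frac{L^2}{(\sqrt V+2\pi\beta)^2}\ \le\ R^\uparrow\ \le\ L .
\]
The upper bounds are achieved with i.i.d.\ offers. Suppose that $F$ is fixed and
$\sup_x x\,\P(c>x)<\infty$, as holds whenever $\E c<\infty$. Then $R/L\to1$ and
$R^\uparrow/L\to1$ as $\min(n,B)\to\infty$.
\end{theorem}

\begin{theorem}[No prior, hard budget]\label{thm:free}
There are an absolute constant $C$ and an offer mechanism, depending only on $n$
and $B$, with the following properties. It pays at most $B$ on every run. For
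every law $D$, with cost marginal $F$,
\[
 \E(\hat\theta-\theta)^2\le(1+CL^{1/7})\,L,\qquad L=L(F,n,B).
\]
Hence its risk is at most $(2+O(R^{1/7}))R$, uniformly in $F,n,B$. For each fixed
$F$ with $\sup_x x\,\P(c>x)<\infty$, its worst-case risk is $(1+o(1))R$ as
$\min(n,B)\to\infty$.
\end{theorem}

\begin{theorem}[Unbiased estimators]\label{thm:unb}\leavevmode
\begin{enumerate}
\item[(a)] For every $F,n,B$, the least worst-case variance of a feasible
mechanism with an unbiased estimator is exactly $U$. The same holds for the
monotone class. Moreover, $U<\infty$ if and only if $\E\sqrt\Phi<\infty$.
\item[(b)] If $F$ is fixed and $\E\sqrt\Phi<\infty$, then $R/U\to1$ as
$\min(n,B)\to\infty$.
\item[(c)] Suppose costs are at most a known $\bar c>0$, and put
$K=\min(n,B/\bar c)$. An offer mechanism depending only on $n,B,\bar c$ is exactly
unbiased, pays at most $B$ in expectation, and has variance at most
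$U+O(K^{-15/14})$. For fixed $F$ not concentrated at $0$, this is $(1+o(1))U$ as
$K\to\infty$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:free} are the main results. Compared with
\cite{RS,CILSZ}, they drop the restrictions on the estimator, on adaptivity and on
$F$, and then the knowledge of $F$. Compared with \cite{CZ}, the benchmark is
stronger, costs may be unbounded, the budget is hard, and the constant factor
becomes $1+o(1)$ for every prior of finite mean. We use the i.i.d.\ model of
\cite{RS} and make no claim about the random-order model of \cite{CZ}.

On the scale of bits, the optimal unbiased variance is $U/4$. The HT estimator
optimized in \cite{RS,CILSZ} has worst-case variance at least $U-1/n$, as one sees
by setting all bits to $1$, and its optimal value is at most $U$. Since
$nU\ge n(\E\sqrt\Phi)^2/B$, our gain tends to a factor of $4$ as $B/n\to0$ whenever
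$0<\E\sqrt\Phi<\infty$. Centering the estimator is classical, and it is mentioned
in \cite{RS}. What is new in Theorem~\ref{thm:unb}(a) is optimality among all
adaptive truthful mechanisms, a counterpart of the result in \cite{AL}.

We use several known ideas: hardest one-dimensional subproblems \cite{Do}, the
Hodges--Lehmann use of the Cram\'er--Rao inequality \cite{HL}, the van Trees
argument \cite{GL}, truncated importance weights \cite{Io}, and dominated
empirical distributions \cite{GHZ}. All constants in $O(\cdot)$ are absolute.

\section{Prices and virtual costs}

\begin{lemma}\label{lem:iron}
Let $\Pi(z)=\sup_{p\ge0}(z-p)F(p)$.
\begin{enumerate}
\item[(a)] For $0\le z<\infty$ we have $\{\phi\le z\}=[0,p(z)]$ and
$\Pi(z)=\E(z-\Phi)_+$.
\item[(b)] Every offer $I$ satisfies $\E[\Phi;\,c\in I]\le|I|F(I)$.
\item[(c)] Let $N$ be affordable, a nonincreasing function of $\phi$, and zero where
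$\phi=\infty$. Then $I(v)=\{c:N(c)>v\}$ is an offer for each $v\in(0,n)$, and
\[
 \int_0^n|I(v)|\,F(I(v))\,dv=\E[N\Phi].
\]
\end{enumerate}
\end{lemma}

Thus, if each agent receives $I(v)$ with an independent uniform $v\in(0,n)$, then
cost $c$ is bought with probability $N(c)/n$, and the expected total payment is
$\E[N\Phi]\le B$. We call this \emph{implementing} $N$.

\begin{proof}
(a) The function $(z-p)F(p)$ is upper semicontinuous on $[0,z]$, so $p(z)$ exists.
If $p>p'$, then $(z-p)F(p)-(z-p')F(p')$ is nondecreasing in $z$. Hence $p(z)$ is
nondecreasing. If $z_j\downarrow z$, right-continuity of $F$ shows that
$\lim p(z_j)$ is a maximizer at $z$. So $p(\cdot)$ is right-continuous, which gives
$\{\phi\le z\}=[0,p(z)]$.

The function $\Pi$ is convex and $1$-Lipschitz, and $\Pi(0)=0$. At $z$ it has the
subgradient $F(p(z))=\P(\Phi\le z)$. Integration gives $\Pi(z)=\E(z-\Phi)_+$. In
particular $\P(\Phi<\infty)>0$, and
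\begin{equation}\label{eq:price}
 \E[\Phi;\,\Phi\le z]=zF(p(z))-\Pi(z)=p(z)F(p(z)).
\end{equation}

(b) Let $I=[0,p]$. If $z=\phi(p)$ is finite, then
$\{\phi<z\}\subseteq I\subseteq\{\phi\le z\}$. Therefore
$\E[z-\Phi;\,c\in I]=\Pi(z)\ge(z-p)F(p)$, which is the claim.

If $\phi(p)=\infty$, then $\{\phi<\infty\}\subseteq I$. Also
$(z-p)F(p)\le\Pi(z)\le z\P(\Phi<\infty)$ for all $z$, so the two sets have the same
probability. Now let $z\to\infty$ in \eqref{eq:price}, using $p(z)<p$. Half-open
intervals follow by monotone convergence.

(c) Each nonempty $I(v)$ has the form $\{\phi\le z\}$ with $z<\infty$, or
$\{\phi<z\}$ with $z\le\infty$. Equation \eqref{eq:price} and its increasing limits
give $\E[\Phi;\,c\in I(v)]=|I(v)|F(I(v))$. For finite $z$ the interval is bounded by
$z$. For $z=\infty$ it is bounded because the left side is at most $B/v$ and
$\P(\Phi<\infty)>0$. Integrate over $v$.
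\end{proof}

Let $J_i$ indicate that agent $i$'s data are bought. Until that purchase, the run
does not involve $y_i$. So, for fixed reports, $J_i$ does not depend on $y_i$. Let
$x_i(c)$ be the probability that $J_i=1$ when $i$ reports $c$ and the other agents
are drawn from $D$ and report truthfully. Put $N_D=\sum_i x_i$.

\begin{lemma}\label{lem:pay}
If a mechanism is feasible under $D$, then $N_D$ is affordable.
\end{lemma}

\begin{proof}
This is the envelope argument of \cite{My}. Fix $i$ and $y$, write $x=x_i$, and let
$\tau(c,y)$ be $i$'s expected payment. Let $\mathcal C$ be the set of finite points
in the support of $F$, and put
\[
 W(r)=\max\Big\{0,\ \sup_{c\in\mathcal C}\big(\tau(c,y)-r\,x(c)\big)\Big\}.
\]
The incentive constraints give $W(c)=\tau(c,y)-cx(c)$ on $\mathcal C$. The function
$W$ is convex, nonincreasing and nonnegative, and has subgradient $-x(c)$ at
$c\in\mathcal C$. Thus $x$ is nonincreasing on $\mathcal C$.

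Put $\tilde x(r)=\sup\{x(c):c\in\mathcal C,\ c\ge r\}$, with $\sup\emptyset=0$. This
agrees with $x$ on $\mathcal C$, does not depend on $y$, and satisfies
$\tilde x\le-W'$ almost everywhere. So $\tilde x$ is integrable, the sets
$I_v=\{\tilde x>v\}$ are offers for $v>0$, and for $c\in\mathcal C$,
\[
 \tau(c,y)\ge c\,\tilde x(c)+\int_c^\infty\tilde x(r)\,dr
 =\int_0^1|I_v|\,\one\{c\in I_v\}\,dv .
\]
At infinite cost, $x=0$ and $\tau\ge0$. Lemma~\ref{lem:iron}(b) now gives
$\E\tau\ge\E[x\Phi]$. Sum over $i$.
\end{proof}

\section{The optimal design}

The next lemma constructs a function $h$ that plays two roles. It is the weight in
our estimator, and it is the perturbation of $D$ that is hardest to detect. For
$\beta>0$, $\lambda\ge0$ and $\rho\in[0,1]$, define
\begin{equation}\label{eq:design}
\begin{gathered}
 h_0=\max\{1/n,\sqrt{\lambda\phi}\},\qquad
 \xi=\one\{\lambda\phi<\beta^2\}+\rho\,\one\{\lambda\phi=\beta^2\},\\
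 h=\min\{\beta,h_0\},\qquad N=\xi/h_0,\qquad w=hN .
\end{gathered}
\end{equation}
In these formulas $\lambda\phi$ means $\infty$ wherever $\phi=\infty$, even if
$\lambda=0$. Considering the cases $n\beta\ge1$ and $n\beta<1$ separately gives
\begin{equation}\label{eq:point}
 w=\xi\min(1,n\beta),\qquad w^2/N=h^2N=hw=h-\beta(1-w).
\end{equation}
The last equality holds because $h=\beta$ wherever $w<1$. The functions $h$ and
$1-w$ are nondecreasing on $[0,\infty]$, and $N$ is a nonincreasing function of $\phi$.

\begin{lemma}\label{lem:design}
There are $\beta\in(0,1)$, $\lambda$ and $\rho$ such that $\E[1-w]=\beta$ and
$\E[N\Phi]\le B$, with $\E[N\Phi]=B$ if $\lambda>0$. For these parameters, with
$V=\E[hw]>0$,
\begin{align}
 \E[N'h^2]&\le V\quad\text{for every affordable }N',\label{eq:dual}\\
 \E h&=V+\beta^2=L.\label{eq:Eh}
\end{align}
\end{lemma}

\begin{proof}
Write $t=\E\xi$. By \eqref{eq:point}, the equation $\E[1-w]=\beta$ is equivalent to
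\[
 \beta=\beta(t):=\max\{1-t,\ 1/(1+nt)\}.
\]
If $n\E[\Phi;\,\Phi<\infty]\le B$, take $\lambda=0$ and $t=\P(\Phi<\infty)$.

Otherwise consider the continuous curve of pairs $(z,t)$ with $0\le z<\infty$ and
$\P(\Phi<z)\le t\le\P(\Phi\le z)$. At each point let
$\xi=\one\{\phi<z\}+\rho\one\{\phi=z\}$, with $\rho$ chosen so that $\E\xi=t$, and put
\[
 \Sigma(z,t)=\E\big[\xi\min\{n\Phi,\sqrt{z\Phi}/\beta(t)\}\big].
\]
The functions $\xi$ at two points of the curve have $L^1(F)$ distance $|t-t'|$, and
$\Phi\le z$ where $\xi>0$. Hence $\Sigma$ is continuous along the curve. It vanishes
at $z=0$ and tends to $n\E[\Phi;\,\Phi<\infty]>B$ as $z\to\infty$. Take the first
point where $\Sigma=B$, and set $\beta=\beta(t)$ and $\lambda=\beta^2/z$. Then
$\E[N\Phi]=\Sigma=B$. In both cases $t>0$, so $\beta<1$ and $V>0$.

To prove \eqref{eq:dual}, note that $N$ and $N'$ vanish almost surely on
$\{\Phi=\infty\}$. Elsewhere, $h^2>\lambda\phi$ implies $N=n$, and $h^2<\lambda\phi$
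implies $N=0$. Thus $(N'-N)(h^2-\lambda\phi)\le0$, and
\[
 \E[N'h^2]\le V+\lambda\big(\E[N'\Phi]-\E[N\Phi]\big)\le V.
\]
Equation \eqref{eq:point} gives $\E h=V+\beta^2$. Finally, let $(N',w')$ be any pair
in \eqref{eq:L}, with terms $\beta'$ and $V'<\infty$. By Cauchy--Schwarz and
\eqref{eq:dual},
\[
 V+\beta^2=\E[hw']+\E[h(1-w')]\le\sqrt{VV'}+\beta\beta'
 \le\sqrt{V+\beta^2}\,\sqrt{V'+\beta'^2}.
\]
So $(N,w)$ is a minimizer.
\end{proof}

\paragraph{The upper bounds in Theorem~\ref{thm:main}.}
Implement $N$ and report
\[
 \hat\theta=\sum_i J_i\,h(c_i)\,y_i .
\]
Its mean is $\E[wy]$, so its bias is at most $\beta$ in absolute value. Its variance
is at most $\E[Nh^2]=V$. Hence $R\le L$ and $R^\uparrow\le L$.

\section{Lower bounds and the proof of Theorem~\ref{thm:main}}

Let $g:[0,\infty]\to[0,1]$ be nondecreasing. For $|s|<1$ define $D_s$ by $c\sim F$ and
$\P(y=\pm1\mid c)=(1\pm sg(c))/2$. Then $\theta=s\E g$, and $D_s$ is in the monotone
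class when $s\ge0$. We need a sequential Cram\'er--Rao inequality.

\begin{lemma}\label{lem:cr}
Let $T$ be a statistic computed by a mechanism, with $\E_0T^2<\infty$. Then
$\mu(s)=\E_sT$ is a polynomial, and
\[
 (1-s^2)\,\mu'(s)^2\le\Var_s(T)\;\E[N_{D_s}g^2]\qquad(|s|<1).
\]
\end{lemma}

\begin{proof}
Put $g_i=g(c_i)$ and $\zeta_i=g_iy_i/(1+sg_iy_i)$. We have
$\mu(s)=\E_0[T\prod_i(1+sg_iy_i)]$, so $\mu'(s)=\E_s[T\sum_i\zeta_i]$. Condition on the
seed, all costs, and all data other than $y_i$. Then $\zeta_i$ has mean $0$ and
second moment $g_i^2/(1-s^2g_i^2)$.

Neither $J_i$ nor $T(1-J_i)$ depends on $y_i$. So $Z=\sum_iJ_i\zeta_i$ satisfies
$\E_sZ=0$ and $\mu'(s)=\E_s[TZ]$. For $i\ne j$, the event that $i$ is bought and $j$
is bought later does not depend on $y_j$. Splitting by the order of purchase gives
$\E_s[J_iJ_j\zeta_i\zeta_j]=0$. Hence $\E_sZ^2\le\E[N_{D_s}g^2]/(1-s^2)$. Apply
Cauchy--Schwarz.
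\end{proof}

\paragraph{The bound on $R$.}
Fix a feasible mechanism of finite worst-case risk. Take $g=h/\beta$, so that
$\theta=sL/\beta$. Put
\[
 T=\beta\hat\theta/L,\qquad k=\sqrt V/\beta,\qquad b(s)=\E_sT-s,\qquad
 r^2=\sup_s\E_s(T-s)^2 .
\]
By Lemma~\ref{lem:pay} and \eqref{eq:dual}, $\E[N_{D_s}g^2]\le k^2$ for every $s$,
however the mechanism adapts. Lemma~\ref{lem:cr} therefore gives
\begin{equation}\label{eq:ode}
 b^2+(1-s^2)(1+b')^2/k^2\le r^2 .
\end{equation}
Cauchy--Schwarz with the unit vector $(-s,\sqrt{1-s^2})$ yields
$-sb+(1-s^2)(1+b')/k\le r$. Multiply by $k(1-s^2)^{k/2-1}$ and write
$f=(1-s^2)^{k/2}$. The result is
\[
 (bf)'+f\ \le\ rk(1-s^2)^{k/2-1}=r\big[(k+1)f-(sf)'\big].
\]
Integrate over $(-1,1)$. Since $f(\pm1)=0$, we get $r\ge1/(k+1)$. Hence
\[
 R\ge\frac{(L/\beta)^2}{(k+1)^2}=\frac{L^2}{(\sqrt V+\beta)^2}\ge\frac L2 .
\]

\paragraph{The bound on $R^\uparrow$.}
Now take the supremum defining $r$ over $s\in[0,1)$ only. Inequality \eqref{eq:ode}
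holds on that interval. Let $d^2=2\pi/(k+2\pi)$ and
$\chi(s)=\sqrt{2/d}\,\sin(\pi s/d)$. Integration by parts, Cauchy--Schwarz and
\eqref{eq:ode} give
\[
 1=\int_0^d\big[\chi^2(1+b')+2\chi\chi'b\big]\,ds
 \le r\Big(\frac{k^2}{1-d^2}+\frac{4\pi^2}{d^2}\Big)^{1/2}=r(k+2\pi).
\]
Thus $R^\uparrow\ge L^2/(\sqrt V+2\pi\beta)^2\ge L/(1+4\pi^2)$.

\medskip
Both lower bounds are $(1-o(1))L$ when $\beta^2/L\to0$. The next lemma therefore
completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:asym}
Fix $F$ with $\sup_x x\,\P(c>x)<\infty$ or with $\E\sqrt\Phi<\infty$. Then $L\to0$
and $\beta^2/L\to0$ as $\min(n,B)\to\infty$.
\end{lemma}

\begin{proof}
Costs are almost surely finite. For $p>0$, the pair $w=\one_{[0,p]}$,
$N=\min(n,B/p)\,w$ is allowed in \eqref{eq:L} by Lemma~\ref{lem:iron}(b). It gives
$L\le\P(c>p)^2+\max(1/n,p/B)$. So $L\to0$, and hence $\beta\to0$.

If $\P(c>x)\le A/x$ for all $x>0$, Lemma~\ref{lem:iron}(a) gives
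\[
 z\,\P(\Phi\ge z)\le\E\min(\Phi,z)=z-\Pi(z)\le\inf_{p>0}(p+zA/p)=2\sqrt{Az}.
\]
Thus under either hypothesis $\sqrt z\,\P(\Phi\ge z)$ is bounded, and $\Phi<\infty$
almost surely.

If $n\beta\le1$, then $\beta^2/L\le(n+1)/n^2$. So suppose $n\beta>1$. Then $w=\xi$ and
$\E[1-\xi]=\beta>0$. This forces $\lambda>0$ and $\beta\le\P(\Phi\ge z)$, where
$z=\beta^2/\lambda$. In particular $\Phi$ is not almost surely zero. Since
$L=\E h\ge\beta\,\E\min(1,\sqrt{\Phi/z})$,
\[
 \frac{\beta^2}{L}\le\frac{\beta}{\E\min(1,\sqrt{\Phi/z})}
 \le\frac{\sqrt z\,\P(\Phi\ge z)}{\E\min(\sqrt z,\sqrt\Phi)} .
\]
The middle expression tends to $0$ with $\beta$, uniformly for bounded $z$. The last
expression depends only on $z$ and $F$, and it tends to $0$ as $z\to\infty$. Indeed,
if $\E\sqrt\Phi<\infty$ its numerator tends to $0$. Otherwise its numerator is
bounded and its denominator diverges.
\end{proof}

\section{No prior and a hard budget: proof of Theorem~\ref{thm:free}}

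We compute the optimal design for a pessimistic estimate $G$ of $F$. The virtual
costs of $G$ need not be close to those of $F$. What makes this harmless is the
following consequence of \eqref{eq:point}. For \emph{any} cost law $H$, with
$b_H=\E_H[1-w]$,
\begin{equation}\label{eq:transfer}
 b_H^2+\E_H[w^2/N]=\E_Hh+b_H(b_H-\beta).
\end{equation}
The right side involves only expectations of bounded monotone functions, so it is
controlled by tail probabilities.

\subsection{The mechanism}

Put $\eta=(n+1)^{-1/7}$, $\kappa=\eta^{9/2}$ and $m=\lceil\eta n\rceil$. To
\emph{give up} means to buy nothing and output $0$. If $\eta>1/20$, give up.

\begin{enumerate}
\item Give the first $m$ agents empty offers. Let $\hat F$ be the empirical
distribution function of their reports. For finite $x$ define
\[
 G_0(x)=\min\{u\in[0,1]:u+\eta u(1-u)+\kappa\ge\hat F(x)\},\qquad
 G=G_0\one\{G_0\ge\eta\}.
\]
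Regard the step function $G$ as a cost law, with its remaining mass at $\infty$.

\item Put $\ell=L(G,n,B)$, or $\ell=1$ if $G\equiv0$, and put $\delta=\ell^{1/7}$. If
$\delta>1/20$, give up. Otherwise let $\hat\beta,\hat h,\hat N,\hat w$ be the design
of Lemma~\ref{lem:design} for $(G,n,B)$, and let $\hat I(v)=\{\hat N>v\}$. Put
\[
 c_0=\min\{x:G(x)>0\},\qquad c^\circ=\max(c,c_0),\qquad
 q=1-10\delta,\qquad v_0=\delta/\sqrt\ell=\delta^{-5/2}.
\]

\item For each remaining agent, independently draw $v$ uniformly from $(0,n)$. If
$v>v_0$ and $c_0\in\hat I(v)$, propose $\hat I(v)$ with probability $q$. In all other
cases propose the empty offer. Make the proposed offer unless its price exceeds
the unspent budget, in which case cancel it.

\item Output the projection onto $[-1,1]$ of
\[
 \tilde\theta=\frac{n}{q(n-m)}\sum_{i>m}J_i\,\hat h(c_i^\circ)\,y_i .
\]
\end{enumerate}

This is an offer mechanism, and it never pays more than $B$. Since $L$ and $\ell$ are
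at least $1/(n+1)$,
\begin{equation}\label{eq:par}
 \eta\le L^{1/7},\qquad\eta\le\delta,\qquad\kappa\le\eta\sqrt L,\qquad\kappa\le\eta^2 .
\end{equation}
Also $v_0\le\eta^{-5/2}<n$ in step 3. We must show that the risk is at most
$L+O(L^{8/7})$. If $\eta>1/20$, the risk is at most $1=O(L^{8/7})$. So assume
$\eta\le1/20$.

\subsection{The estimated prior}

Let $\mathcal E$ be the event that $|\hat F-F|\le\eta F(1-F)+\kappa$ at every finite $x$.

\begin{lemma}\label{lem:pilot}
We have $\P(\mathcal E^c)=O(\eta^8)$. On $\mathcal E$,
\begin{equation}\label{eq:sand}
 G\le F,\qquad 1-G\le(1+4\eta)(1-F)+4\kappa,\qquad
 F\le(1+8\eta)G\ \text{ wherever }G>0,
\end{equation}
and $\ell\le(1+24\eta)L$.
\end{lemma}

\begin{proof}
By the quantile transform, $\hat F=\hat H\circ F$, where $\hat H$ is the empirical
distribution function of $m$ uniform variables. Fix $u\in[0,1]$ and put
$e=(\eta u(1-u)+\kappa)/2$. Bernstein's inequality gives
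\[
 \P(|\hat H(u)-u|>e)\le2\exp\Big(-\frac{me^2}{2u(1-u)+2e/3}\Big)
 \le2\exp(-m\eta e/5)\le2\exp(-\eta^{-1/2}/20).
\]
Take a union bound over $O(1/\kappa)$ grid points, including $0$ and $1$, with mesh
at most $\kappa/4$. The total failure probability is $O(\eta^8)$. If no grid point
fails, monotonicity of $\hat H$ gives $|\hat H(u)-u|\le\eta u(1-u)+\kappa$ for all $u$.

Assume $\mathcal E$. The definition of $G_0$ gives
\[
 0\le F-G_0\le\eta F(1-F)+\eta G_0(1-G_0)+2\kappa .
\]
The right side is at most $2\eta\min(1-F,G_0)+\eta(F-G_0)+2\kappa$. Therefore
\[
 F-G_0\le4\eta\min(1-F,G_0)+4\kappa .
\]
Where $G_0\ge\eta$, this and $\kappa\le\eta^2$ give \eqref{eq:sand}. Where $G_0<\eta$,
they give $F\le2\eta$, so $1-G=1\le(1+4\eta)(1-F)$. This proves \eqref{eq:sand}.

Now let $\beta,h,N,w$ be the design for $F$, with offers $I(v)$. If $G\not\equiv0$, let
$\phi_G$ be its virtual cost. Lemma~\ref{lem:iron}(b) for $G$ and
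Lemma~\ref{lem:iron}(c) for $F$ give
\[
 \E_G[N\phi_G]\le\int_0^n|I(v)|G(I(v))\,dv\le\int_0^n|I(v)|F(I(v))\,dv\le B.
\]
So $N$ is affordable for $G$, and $\ell\le b_G^2+\E_G[w^2/N]$. This inequality also
holds when $G\equiv0$, because then $b_G=1$.

Integrating the tail bound in \eqref{eq:sand} shows that every bounded
nondecreasing $g\ge0$ satisfies $\E_Gg\le(1+4\eta)\E_Fg+4\kappa\sup g$. Apply this to
$1-w$ and to $h$. Using \eqref{eq:par} and $\beta\le\sqrt L$, we get
\[
 b_G\le\beta+8\eta\sqrt L\le2\sqrt L,\qquad\E_Gh\le(1+8\eta)L .
\]
Equation \eqref{eq:transfer} now gives $\ell\le(1+8\eta)L+16\eta L$.
\end{proof}

Condition on the first $m$ agents, and suppose that $\mathcal E$ holds. We show that
the conditional risk is at most $\ell+O(\ell^{8/7})$. This is clear if $\delta>1/20$,
so assume $\delta\le1/20$.

By \eqref{eq:sand}, the distribution function $F^\circ$ of $c^\circ$ satisfies
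$G\le F^\circ\le(1+8\eta)G$ everywhere. Since $\hat h$ and $1-\hat w$ are
nondecreasing, it follows that
\begin{equation}\label{eq:dom}
 \E\hat h(c^\circ)\le\ell,\qquad b:=\E[1-\hat w(c^\circ)]\le\hat\beta\le\sqrt\ell .
\end{equation}
We first analyze the run in which no offer is ever cancelled, using the same coins.
In that run the remaining agents are treated independently, and cost $c$ is bought
with probability
\begin{equation}\label{eq:a}
 a(c)=q\,\big(\hat N(c^\circ)-v_0\big)_+\big/n .
\end{equation}

\subsection{Error without cancellation}

In this subsection $\hat h$, $\hat N$ and $\hat w$ are evaluated at $c^\circ$. We have
$\E\tilde\theta=\E[\hat h(\hat N-v_0)_+\,y]$, and
$\hat w-v_0\hat h\le\hat h(\hat N-v_0)_+\le\hat w\le1$. By \eqref{eq:dom},
\[
 |\E\tilde\theta-\theta|\le b+v_0\ell=b+\delta\sqrt\ell .
\]
By \eqref{eq:point} and \eqref{eq:dom},
\[
 \Var\tilde\theta\le\frac{n}{q(n-m)}\,\E[\hat h\hat w]
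 =\frac{n}{q(n-m)}\big(\E\hat h-\hat\beta b\big)\le(1+O(\delta))(\ell-b^2).
\]
Hence $\E(\tilde\theta-\theta)^2\le(1+O(\delta))\ell$. Projection onto $[-1,1]$ cannot
increase the error.

\subsection{Cancellation is rare}

We first bound the largest proposed price. Since $\hat w=\hat h\hat N\le1$,
\[
 G(\hat I(v_0))\ge\E_G\hat w-\E_G[\hat w;\,\hat N\le v_0]
 \ge1-\hat\beta-v_0\ell\ge1-2\sqrt\ell\ge\tfrac12 .
\]
The function $v\mapsto|\hat I(v)|G(\hat I(v))$ is nonincreasing and has integral at
most $B$. So its value at $v_0$ is at most $B/v_0$. Every proposed price is
therefore at most
\[
 M:=2B/v_0=2\delta^{5/2}B\le\delta B .
\]

Let $X$ be the total payment without cancellation. It is a sum of independent
variables in $[0,M]$, and
\[
 \E X\le q\int_0^n|\hat I(v)|F^\circ(\hat I(v))\,dv
 \le(1-10\delta)(1+8\eta)B\le(1-2\delta)B .
\]
Thus $\Var X\le MB$, and Bernstein's inequality gives
\begin{equation}\label{eq:cancel}
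 \P(X>B-M)\le\exp\Big(-\frac{\delta^2B}{3M}\Big)=\exp(-\delta^{-1/2}/6)=O(\delta^8).
\end{equation}
If $X\le B-M$, the unspent budget never falls below $M$, and the two runs coincide.
The squared error is always at most $4$. So the conditional risk of the actual
mechanism is at most $(1+O(\delta))\ell+O(\delta^8)=\ell+O(\ell^{8/7})$.

By Lemma~\ref{lem:pilot} and \eqref{eq:par}, this is at most $L+O(L^{8/7})$, and
$\mathcal E^c$ contributes $O(\eta^8)=O(L^{8/7})$. The comparisons with $R$ follow
from Theorem~\ref{thm:main} and Lemma~\ref{lem:asym}. This proves
Theorem~\ref{thm:free}.\qed

\section{Unbiased estimators: proof of Theorem~\ref{thm:unb}}

Put $S=\E\sqrt\Phi$. Cauchy--Schwarz gives $U\ge\max(1/n,S^2/B)$. If $0<S<\infty$, the
affordable function $\min\{n,B/(S\sqrt\phi)\}$ gives $U\le1/n+S^2/B$. If $S=0$, then
$U=1/n$. So $U<\infty$ exactly when $S<\infty$.

\paragraph{Part (a).}
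Suppose $S<\infty$, and take $h_0$ from \eqref{eq:design}. Choose $\lambda=0$ if
$n\E\Phi\le B$. Otherwise choose $\lambda>0$ so that
$\E[\Phi/h_0]=\E\min(n\Phi,\sqrt{\Phi/\lambda})=B$, which is possible by continuity.
Put $N_0=1/h_0$. Every affordable $N'$ satisfies $(N'-N_0)(h_0^2-\lambda\Phi)\le0$
almost surely, and therefore
\begin{equation}\label{eq:dual0}
 \E[N'h_0^2]\le\E[N_0h_0^2]=\E h_0 .
\end{equation}
By Cauchy--Schwarz, $\E[1/N']\ge\E h_0$. So $U=\E h_0$. Implementing $N_0$ and
reporting $\sum_iJ_ih_0(c_i)y_i$ gives an unbiased estimator of variance at most $U$.

Conversely, take a mechanism that is feasible and unbiased on the monotone class
and has finite worst-case variance. In Lemma~\ref{lem:cr}, $\mu(s)=s\E g$ on
$[0,1)$, so $\mu'(0)=\E g$. Take $g=\min(h_0,A)/A$. Lemma~\ref{lem:pay} and
\eqref{eq:dual0} give
\[
 \Var_0\hat\theta\ge(\E\min(h_0,A))^2/U,
\]
and the right side tends to $U$ as $A\to\infty$. If $S=\infty$, take
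$g=\min(\sqrt\phi,A)/A$ instead. Then
$\Var_0\hat\theta\ge(\E\min(\sqrt\Phi,A))^2/B\to\infty$, so no such mechanism exists.

\paragraph{Part (b).}
By Lemma~\ref{lem:asym}, $R/L\to1$. Since $L\le U$, it suffices to show
$\liminf L/U\ge1$. This is clear if $S=0$, because $L\ge1/(n+1)$.

Otherwise keep $\lambda$ from part (a), fix $A$, and put
$g=\max\{1/n,\sqrt{\lambda\min(\phi,A)}\}\le h_0$. Since $U\ge S\sqrt\lambda$,
\[
 \sup g\le U\max(1,\sqrt A/S),\qquad
 \E g\ge U\big(1-\E[\sqrt\Phi;\,\Phi>A]/S\big).
\]
Let $(N,w)$ minimize \eqref{eq:L}. By \eqref{eq:dual0} and Cauchy--Schwarz,
\[
 \E g=\E[gw]+\E[g(1-w)]\le\sqrt{UV}+\beta\sup g\le\sqrt L\,\sqrt{U+(\sup g)^2}.
\]
Since $U\to0$, we get $\liminf L/U\ge(1-\E[\sqrt\Phi;\,\Phi>A]/S)^2$. Let $A\to\infty$.

\paragraph{Part (c).}
Offering $[0,\bar c]$ with probability $K/n$ and using inverse-probability weights
gives an unbiased estimator of variance at most $1/K$. So $U\le1/K$, and we may
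assume that $K$ exceeds a large absolute constant.

Put $\varepsilon=K^{-1/14}$ and $\gamma=\varepsilon K/n$. Simulate the mechanism of
Theorem~\ref{thm:free} on the reports, with budget $(1-\varepsilon)B$. This is
possible because its offers do not depend on data values. Independently for each
agent, offer $[0,\bar c]$ with probability $\gamma$, and otherwise make the simulated
offer. The expected payment is at most $(1-\varepsilon)B+n\gamma\bar c\le B$.

Let $a_i(c)$ be the probability, given the past, that the $i$th simulated offer
contains $c$. Output
\[
 \hat\theta=\frac1n\sum_{i=1}^n\frac{J_iy_i}{\gamma+(1-\gamma)a_i(c_i)} .
\]
Each summand has conditional mean $\theta$ given the past. So $\hat\theta$ is
unbiased, and
\begin{equation}\label{eq:mart}
 \Var\hat\theta\le\frac1n\sum_{i=1}^n\E\frac1{n\max\{\gamma,a_i(c_i)\}} .
\end{equation}
Scaling $N$ shows that $L(F,n,(1-\varepsilon)B)\le U/(1-\varepsilon)$. Also
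$\eta\le\varepsilon^2$. So on $\mathcal E$ we have $\ell\le(1+O(\varepsilon))U$ and
$\delta=O(\varepsilon^2)$, and the simulation does not give up.

Call $i$ \emph{typical} if $\mathcal E$ holds, $i>m$, the simulation's unspent budget
before $i$ is at least its price bound $M$, and $\hat w(c_i^\circ)\ge1-\delta$. By
Lemma~\ref{lem:pilot}, \eqref{eq:cancel}, and Markov's inequality applied to
\eqref{eq:dom}, the expected fraction of atypical agents is $O(\varepsilon^2)$. They
contribute $O(\varepsilon^2)/(n\gamma)=O(\varepsilon/K)$ to \eqref{eq:mart}.

For a typical agent, $a_i$ is given by \eqref{eq:a}. Since $v_0\hat h\le\delta$, we have
$na_i(c_i)\ge q(1-2\delta)/\hat h(c_i^\circ)$. By \eqref{eq:dom}, typical agents
contribute at most $(1+O(\varepsilon))U$. The total is
$U+O(\varepsilon/K)=U+O(K^{-15/14})$.

Finally, $U\ge\min(1,S^2/\bar c)/K$, and $S\ge\E\sqrt c>0$ unless $F$ is concentrated
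at $0$. This gives the last assertion.\qed

\section{Examples and limitations}

\paragraph{The lower bound can be exact.}
Let every cost equal $1$, and let $B\le n$ be an integer. Then $\Phi=1$,
$\beta=L=1/(B+1)$ and $V=B/(B+1)^2$. Theorem~\ref{thm:main} gives
$R\ge(1+\sqrt B)^{-2}$. This is attained by buying $B$ data points and reporting the
Hodges--Lehmann estimator $\sum_iy_i/(B+\sqrt B)$. At $B=1$ we get $R=L/2$, so the
factor $2$ between $R$ and $L$ cannot be reduced.

\paragraph{Bias can be necessary.}
Let $\P(c>x)=x^{-\alpha}$ for $x\ge1$, so that $\phi(c)=c+(c^{\alpha+1}-c)/\alpha$. For
fixed $w$, Cauchy--Schwarz gives $\E[w^2/N]\ge(\E[w\sqrt\Phi])^2/B$. Equality holds at
$N=Bw/(\sqrt\phi\,\E[w\sqrt\Phi])$, which is at most $B$ on the support once
$\E[w\sqrt\Phi]\ge1$. For fixed $\E w$, a threshold function minimizes
$\E[w\sqrt\Phi]$. So for large $B$ and all $n\ge B$,
\[
 L=\min_{x\ge1}\Big\{x^{-2\alpha}+\big(\E[\sqrt\Phi;\,c\le x]\big)^2/B\Big\}.
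\]
Theorem~\ref{thm:main} then gives
\[
 R\sim\frac{(\E\sqrt\Phi)^2}{B}\quad(\alpha>1),\qquad
 R\sim\frac{(\log B)^2}{4B}\quad(\alpha=1),\qquad
 R\asymp B^{-2\alpha/(1+\alpha)}\quad(\alpha<1).
\]
For $\alpha\le1$, every unbiased survey has infinite worst-case variance. The
mechanism of Theorem~\ref{thm:free} achieves all three rates, and the first two
constants, without knowing $\alpha$.

\paragraph{What remains open.}
For general tails heavier than $1/x$, we determine $R$ only within a factor of $2$.
The constant $C$ obtained in Theorem~\ref{thm:free} is large, and we do not claim
that the exponent $1/7$ is optimal.

\end{document}
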